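\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[A short proof of holographic well-posedness]{A short proof of
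holographic well-posedness for nonlinear wave equations in asymptotically
anti-de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Enciso and Kamran on linear and
semilinear wave equations with data on the conformal boundary of an
asymptotically anti-de Sitter space. A small term that narrows the light
cones reduces the problem to ordinary energy estimates on a cylinder, so
neither elliptic estimates nor a calculus of twisted Sobolev spaces is
needed. The hypotheses are weaker than the original ones. An example shows
that one clause of the original statements, the radial smoothness of the
leading terms, must in general be read with $x\pd_x$ in place of~$\pd_x$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{NLW}
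\square_g\phi-\mu\phi=\Ga\,g(\nabla\phi,\nabla\phi)
\end{equation}
on an $n$-dimensional Lorentzian manifold~$\cM$ that approaches anti-de
Sitter (AdS) space at infinity. Here $\mu$ is a constant and $\Ga$ is a
function that decays at infinity; the case $\Ga=0$ is the Klein--Gordon
equation. Our aim is to prove, by elementary means, that data prescribed at
infinity determine a unique solution.

To see what these data are, write the AdS metric as
\[
\frac{-(1+x^2)\,dt^2+(1+x^2)^{-1}dx^2+g_{\Sph^{n-2}}}{x^2}\,,
\]
so that infinity is the timelike cylinder $\pd\cM=\{x=0\}$. Set
\[
\nu:=\frac{n-1}2\,,\qquad \al:=(\nu^2+\mu)^{1/2}\,,
\]
and assume throughout that $\mu>-\nu^2$. Solutions can behave like
$x^{\nu-\al}$ or like $x^{\nu+\al}$ as $x\to0$. One prescribes the
coefficient of the larger term and starts from rest:
\begin{equation}\label{BC}
x^{\al-\nu}\phi|_{\pd\cM}=f\,,\qquad \phi=0\ \text{ for }t<0\,.
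\end{equation}
This is the scalar model of the holographic prescription in the AdS/CFT
correspondence~\cite{Maldacena,Witten}.

The linear equation on AdS space was studied by Breitenlohner and
Freedman~\cite{BF}. On asymptotically AdS spaces, Holzegel~\cite{Holzegel}
obtained Dirichlet solutions as limits of problems with a boundary at finite
distance. Vasy~\cite{Vasy} proved well-posedness with conormal regularity of
any order, using propagation of singularities, and solved the inhomogeneous
Dirichlet problem for smooth data. Warnick~\cite{Warnick} introduced twisted
Sobolev spaces to handle other boundary conditions, and Gannot and
Wrochna~\cite{GW} combined them with conormal regularity. The problem
\eqref{NLW}--\eqref{BC} with data of finite regularity is the subject of the
two main theorems of Enciso and Kamran~\cite[Theorems 7.2 and 8.1]{EK}. Their
proof develops Hardy, Morrey and Moser inequalities, elliptic estimates and
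energy estimates in twisted spaces of every order. Later work on nonlinear
equations includes their treatment of the Einstein equations~\cite{EK2},
which uses both twisted and conormal derivatives, and Hood's scattering
construction~\cite{Hood}, which uses a hierarchy of elliptic estimates.

Our versions of the two theorems are Theorems~\ref{T.LW} and~\ref{T.NLW}
below. The solution exists globally when $\Ga=0$ and locally in time
otherwise. It is a sum of terms $x^{\nu-\al+2j}G_j$, $0\leq j<k$, and a
remainder with $m+1$ twisted derivatives. The results hold for all $\al>0$
and for all the metrics and values of $m,k$ allowed in~\cite{EK}. In the
nonlinear case we need $f\in H^{m+2k}$, where~\cite{EK} asks for $\nu$ more
derivatives, and we allow $\Ga$ to decay more slowly by at least two powers
of~$x$.

One clause has to be corrected. In~\cite{EK} the functions $G_j$ are asserted
to be smooth in $x$ up to $x=0$ and, in the linear case, independent of $x$
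near the boundary. This is false in general: Proposition~\ref{P.example}
gives an admissible metric for which it fails for every nonzero datum. For
general metrics we bound all the derivatives $(x\pd_x)^sG_j$ instead, which
is the kind of regularity provided by the expansions in~\cite[Section 6]{EK}.
We also prove the printed forms of the clause under explicit conditions of
evenness and commensurability. Our references to~\cite{EK} are to the arXiv
version.

The proof rests on one identity. With $u=x^{-\nu}\phi$ and $y=\log x$, the
linear operator becomes
\[
L=\pd_y^2-\al^2+x^2B\,,
\]
where $B$ is a second-order operator with bounded coefficients on the
cylinder with coordinates $(t,y,\te)$. The energy of $L$ is visibly positive,
and commuting $L$ with a derivative on the cylinder only affects $x^2B$,
which the energy controls. The remaining obstacle is that signals reach
$y=-\infty$ in finite time. We remove it by passing to $L-\ep\pd_t^2$, which
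is globally hyperbolic and has the same commutators. The nonlinearity is then
handled by the algebra property of the usual Sobolev spaces, and the twisted
derivatives are read off from the equation at the end.

Several ingredients are borrowed. The substitution $u=x^{-\nu}\phi$ is taken
from~\cite{Warnick,EK}, and the scheme of subtracting an expansion and solving
for the remainder from~\cite{Vasy,EK}. The vector fields and the radial
parametrix are the simplest objects of Melrose's b-calculus~\cite{Melrose},
and the evenness condition is modeled on Guillarmou's~\cite{Guillarmou}.
Theorem~\ref{T.energy} is a close relative of Vasy's well-posedness theorem,
and he remarks that full microlocalization could be avoided in its proof. We
have not seen the regularization $L-\ep\pd_t^2$ used for this problem. We rely
on no result from these papers: apart from the Sobolev, Young and Gronwall
inequalities, we only use the solvability of wave equations on globally
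hyperbolic manifolds.

Section~\ref{S.defs} fixes the notation and Section~\ref{S.energy} contains
the energy estimate. The leading terms are constructed in
Section~\ref{S.layers}, and the twisted derivatives are recovered in
Section~\ref{S.twisted}. The linear and nonlinear theorems follow in
Sections~\ref{S.LW} and~\ref{S.NLW}. The example, on which nothing else
depends, is given in Section~\ref{S.example}.

\section{Definitions and notation}\label{S.defs}

We write $X:=x\pd_x$. A smooth function of
$(t,x,\te)\in\RR\times(0,a)\times\Sph^{n-2}$ is $\cO(x^\si)$ if it and each of
its derivatives with respect to $\pd_t$, $X$ and $\te$ are bounded by a
multiple of~$x^\si$. For tensors this refers to the components in the
coordinates $(t,x,\te)$.

\begin{definition}\label{D.aAdS}
A Lorentzian manifold $\cM=\RR_t\times\Si$ is \emph{asymptotically AdS} if
$\pd_t$ is timelike, the slices $\{t\}\times\Si$ are spacelike, and $\Si$ is
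the union of a compact set and finitely many ends $(0,a)\times\Sph^{n-2}$ on
which
\[
x^2g=-dt^2+dx^2+g_{\Sph^{n-2}}+\cO(x^2)\,.
\]
The metric is \emph{even to order} $\ga\geq2$ if $x^2g=\bar g_0+\cO(x^\ga)$ on
each end, where $\bar g_0$ is smooth on $\{|x|<a\}$, has bounded derivatives
and is invariant under $x\mapsto-x$.
\end{definition}

Every such metric is even to order~$2$, and AdS is even to all orders. The
manifolds defined in~\cite{EK} are of this form, by the flow of their timelike
vector field, and are even to order~$3$. (We do not consider the black hole
regions mentioned there in an aside.) We assume that $\Ga$ is smooth and that
$\Ga=\cO(x^q)$, where $q$ may depend on the end, and we set $p:=\nu+\min q$.

Shrinking $a$ if necessary, extend $x$ to a positive function on $\Si$ and
fix a complete metric $g_\Si$ equal to $dy^2+g_{\Sph^{n-2}}$ on the ends, where
$y=\log x$. Integrals over $\Si$ are taken with respect to~$g_\Si$. Fix also a
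cutoff $\chi(x)$ supported in the part $\{x\leq a/2\}$ of the ends and equal
to~$1$ near $x=0$.

The letter $Z$ runs over a finite family consisting of $\pd_t$ and of vector
fields on $\Si$ that span every tangent space. We choose the latter so that on
each end every one of them is $X$, a rotation or zero, and we denote by $X$
also a member that extends $x\pd_x$. We write $Z^I$ for a product of $|I|$ of
these fields, and $\cD^j$ for the operators $\sum_{|I|\leq j}b_IZ^I$ with $b_I$
smooth on $\cM$ and $\cO(1)$ on the ends. The letter $Y$ runs over the
operators $1$, $X$ and $xZ$.

Let $\cM_T:=(-\infty,T)\times\Si$, and let $\pd\cM_T$ be the corresponding part
of $\pd\cM$. \emph{Unless otherwise stated, functions on these sets vanish for
$t<0$.} We use the spaces with norms
\begin{gather*}
\|v\|_{H^j}:=\sum_{|I|\leq j}\|Z^Iv\|_{L^2(\cM_T)}\,,\qquad
\|v\|_{W^j}:=\sum_{|I|\leq j}\esssup_{t<T}\|Z^Iv(t)\|_{L^2(\Si)}\,,\\
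\|v\|_{E^j}:=\sum_Y\|Yv\|_{W^j}\simeq
\|v\|_{W^j}+\|Xv\|_{W^j}+\|xv\|_{W^{j+1}}\,.
\end{gather*}
We also let $S^j$ be the space of functions supported in $\{x\leq a/2\}$ such
that
\[
\sup_x\|X^sv(\cdot,x,\cdot)\|_{H^j(\pd\cM_T)}<\infty\quad\text{for all }s\geq0\,.
\]
The following facts are standard, with constants uniform for bounded~$T$:
\begin{itemize}
\item $H^{j+1}\subset W^j\subset H^j$, and $x^\si S^j\subset x^\tau H^j$ if
$\tau<\si$.
\item If $v$ is supported in $\{x\leq a/2\}$ and $X^sv\in H^j$ for all $s$, then
$v\in S^j$.
\item For $j>n/2$, $H^j$ and $S^j$ are algebras of bounded functions.
\end{itemize}

The twisted norms of~\cite{EK} appear only in the conclusions. Put
\[
\bD_x:=\pd_x+\frac\al x\,,\qquad \bD_x^*:=-\pd_x+\frac{\al-1}x\,,
\]
and let $\bD_x^{(i)}=\cdots\bD_x\bD_x^*\bD_x$ be the alternating product with
$i$ factors. The norm $\|\psi\|_{\bH^j}$ of a function on $\Si$ is the usual
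Sobolev norm of order $j$ on a large compact set, plus the norms in
$L^2(x\,dx\,d\te)$ of $\bD_x^{(i)}D_\te^{i'}(x^{-\nu}\psi)$, $i+i'\leq j$, on the
ends. We abbreviate
\[
\|\psi\|_{m+1,T}:=\sum_{i=0}^{m+1}\esssup_{t<T}\|\pd_t^i\psi(t)\|_{\bH^{m+1-i}}\,.
\]

\begin{lemma}\label{L.structure}
In terms of $u:=x^{-\nu}\phi$, Equation~\eqref{NLW} reads $Lu=Q(u,u)$. Here
\begin{equation}\label{L}
L=N+x^2B\,,\qquad N:=X^2-\al^2\,,\qquad B\in\cD^2\,,
\end{equation}
and $Q$ is a symmetric bilinear expression of the form
\begin{equation}\label{Q}
Q(u,v)=\sum_{Y,Y'}\cO(x^p)\,Yu\,Y'v\,.
\end{equation}
If $g$ is even to order $\ga$, then $B\in B_0+x^{\ga-2}\cD^2$ on the ends, where
the coefficients of $B_0\in\cD^2$ are smooth even functions of~$x$.
\end{lemma}

\begin{proof}
Only the ends matter. There $x\pd\in\cD^1$ and $x^2\pd^2\in\cD^2$ for all
coordinate derivatives, so with $\bar g:=x^2g$ we have
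\[
\square_g=x^2\square_{\bar g}-(n-2)\,x\,\bar g^{-1}(dx,d\,\cdot)
\in X^2-2\nu X+x^2\cD^2\,.
\]
Conjugation by $x^\nu$ replaces $X$ by $X+\nu$. This gives~\eqref{L} for
$L:=x^{-\nu}(\square_g-\mu)x^\nu$, and~\eqref{Q} for
$Q(u,v):=x^{2-\nu}\Ga\,\bar g^{-1}(d(x^\nu u),d(x^\nu v))$. Replacing $\bar g$ by
$\bar g_0$ changes $L$ by an element of $x^\ga\cD^2$ and makes it invariant under
$x\mapsto-x$.
\end{proof}

\section{Wave propagation on the cylinder}\label{S.energy}

This section contains the only hyperbolic estimate that we need. It is global
in space and treats all orders of differentiation at once.

\begin{theorem}\label{T.energy}
For $j\geq0$ and $F\in xH^j$, the equation $Lv=F$ has a solution
$v=:L^{-1}F$ with
\begin{equation}\label{energy}
\|v\|_{E^j}\leq C\sqrt T\,\|x^{-1}F\|_{H^j}\,,
\end{equation}
where $C$ is uniform for bounded $T$. It is the only solution in $H^0$.
\end{theorem}

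\begin{proof}
\emph{Regularization.} For $\ep>0$ let $L_\ep:=L-\ep\pd_t^2$. Its principal part
is given by $g_\ep^{-1}:=g^{-1}-\ep\,\pd_t\otimes\pd_t$. This form is positive
definite on the covectors of $\Si$, because $\pd_t$ is timelike, and
$g_\ep^{tt}<-\ep$. Hence it is Lorentzian. On a bounded time interval $g^{-1}$ is
bounded with respect to $dt^2+g_\Si$, so there is $c>0$ such that $dt+\xi$ is
$g_\ep$-timelike whenever $|\xi|_{g_\Si}\leq c$. Causal curves of $g_\ep$ therefore
have $g_\Si$-speed at most $1/c$. Since $g_\Si$ is complete, the slices are Cauchy
hypersurfaces for~$g_\ep$.

On a globally hyperbolic manifold, a wave equation with smooth lower-order
terms and a source in $C_c^\infty$ has a smooth solution supported in the causal
future of the support of the source~\cite[Section 3.4]{BGP}. Thus, for
$F\in C_c^\infty(\{t>0\})$, there is a smooth $v$ with $L_\ep v=F$ that vanishes
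for $t<0$ and has compact support in each slab $\{t\leq T\}$.

\emph{Uniform estimate.} For any $w$ with the last two properties, set
\[
e[w](t):=\int_\Si\big((\ep-g^{tt})\,w_t^2+g^{ab}\pd_aw\,\pd_bw+\al^2w^2\big)\,,
\]
where $a,b$ are spatial indices. By Definition~\ref{D.aAdS},
$e[w]\geq c\sum_Y\|Yw\|_{L^2(\Si)}^2$ with $c>0$ independent of~$\ep$. Let $\Div$ be
the divergence for $dt^2+g_\Si$. Integration by parts gives
\[
\frac d{dt}e[w]=-2\int_\Si w_t\big(\Div(g^{-1}dw)-\al^2w-\ep w_{tt}\big)
+\int_\Si(\pd_tg^{-1})(dw,dw)\,.
\]
By~\eqref{L}, $g^{-1}=X\otimes X+\sum\cO(x^2)\,Z\otimes Z'$. So the last integral
is at most $Ce[w]$, and the operator in parentheses differs from $L_\ep$ by a
first-order operator in $x^2\cD^1$. Hence
\begin{equation}\label{dedt}
\frac d{dt}e[w]\leq Ce[w]+C\|x^{-1}L_\ep w\|_{L^2(\Si)}\,e[w]^{1/2}\,.
\end{equation}
Every $Z$ commutes with $\pd_t$, and on the ends with $N$, so
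\[
[L_\ep,Z^I]=[L,Z^I]\in x^2\cD^{|I|+1}\,.
\]
With $e_j:=\sum_{|I|\leq j}e[Z^Iv]$, it follows that for $|I|\leq j$
\[
\|x^{-1}L_\ep Z^Iv\|_{L^2(\Si)}\leq\|x^{-1}Z^IF\|_{L^2(\Si)}+Ce_j^{1/2}\,.
\]
Summing~\eqref{dedt} over $w=Z^Iv$ and using Gronwall's inequality, we
obtain~\eqref{energy} uniformly in~$\ep$.

\emph{Existence.} A weak limit as $\ep\to0$ solves $Lv=F$ and
satisfies~\eqref{energy}. The restrictions of functions in
$C_c^\infty(\{t>0\})$ are dense in $xH^j$, so the same holds for all $F\in xH^j$.

\emph{Uniqueness.} Let $v\in H^0$ satisfy $Lv=0$, and take
$F\in C_c^\infty((0,T)\times\Si)$. Reversing time in the existence statement, we
find $w$ on $(-1,T)\times\Si$ that solves $Lw=F$, vanishes near $t=T$ and has
$Z^Iw\in L^2$ for $|I|\leq2$. After a cutoff near $t=-1$, $w$ is a limit of test
functions in this norm. The operator $L\in\cD^2$ is symmetric for the measure
$\omega:=x^{2\nu}d\mathrm{vol}_g$, which is comparable to that of $dt^2+g_\Si$.
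Hence $\int vF\,\omega=\int v\,Lw\,\omega=0$, and $v=0$.
\end{proof}

\section{Layers at the conformal boundary}\label{S.layers}

We now build an approximate solution that carries the boundary datum. From
here on we fix integers $m\geq0$ and $k>\frac{m+1+\al}2$, put $l:=m+2k$, and take
$f\in H^l(\pd\cM_T)$. If $\Ga\neq0$ we assume
\begin{equation}\label{hyp}
m>\frac n2\,,\qquad p>\al+m\,;
\end{equation}
in particular $m\geq2$. Whenever we say that a function built from $f$ lies in
some space, the argument also bounds each of its seminorms by $C\|f\|_{H^l}$. The
constant depends on an upper bound for $T$ and, if $\Ga\neq0$, on one for
$\|f\|_{H^l}$.

On an end, $N=\pd_y^2-\al^2$ has the fundamental solutions
\[
\ka_0(y):=-\frac{e^{-\al|y|}}{2\al}\,,\qquad
\ka_+(y):=1_{\{y>0\}}\frac{\sinh\al y}\al\,.
\]
By Young's inequality, convolution in $y$ with a kernel $\ka$ is bounded for the
norms of $x^\si H^j$, $x^\si W^j$ and $x^\si S^j$ (taken over all $y\in\RR$) if
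$e^{-\si y}\ka$ is a finite measure. This applies to $\ka_0$ and its first two
derivatives when $|\si|<\al$, and to $\ka_+$ when $\si>\al$. For $v$ in one of these
spaces with $|\si|<\al$ we have $v=\ka_0*Nv$.

Let $\si_j:=2j-\al$, except that $\si_j:=2j-\al-\frac12$ if $\al$ is an integer and
$j\geq\al$. Then $\si_j\neq\al$, $\si_j<\si_{j+1}\leq\si_j+2$ and $\si_k>m+1$. Write
$R(u):=Lu-Q(u,u)$.

\begin{definition}
A \emph{system of layers} consists of $u_0:=\chi x^{-\al}f$ and functions
$u_j\in x^{\si_j}S^{l-2j}$, $1\leq j<k$, whose partial sums
$U_j:=u_0+\dots+u_{j-1}$ satisfy
\begin{equation}\label{layers}
R(U_j)\in x^{\min(\si_j,\lambda)}S^{l-2j}\,,\qquad 1\leq j\leq k\,,
\end{equation}
for some $\lambda>\max(m,1)$. We write $U:=U_k$.
\end{definition}

\begin{proposition}\label{P.layers}
Systems of layers exist, and the sums $U$ of any two of them differ by an
element of $H^m$. Furthermore:
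\begin{enumerate}
\item Let $\Ga=0$ and $\al\notin\ZZ$, and let $g$ be even to order
$\ga>\al+\max(m,1)$. Then one can take $u_j=\chi x^{2j-\al}f_j(t,\te)$, where $f_j$
is obtained from $f$ by a differential operator of order $2j$ with $\cO(1)$
coefficients.
\item Let $2\al\notin\ZZ$, and let $x^2g$ and $x^{-q}\Ga$ be smooth up to $x=0$.
Suppose that $\Ga=0$, or that on each end $q+\nu-\al\in\ZZ$ or $q+\nu>m+2\al$. Then
one can take $x^{\al-2j}u_j$ smooth in $x$ up to $x=0$, with values in
$H^{l-2j}(\pd\cM_T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u\in x^{-\al}S^d$ and $w\in x^\si S^d$, with $\si\geq-\al$ and $d\geq m+2$, then
by Lemma~\ref{L.structure} and~\eqref{hyp}
\begin{equation}\label{key}
R(u+w)-R(u)-Nw=x^2Bw-Q(2u+w,w)\in x^{\si+2}S^{d-2}\,.
\end{equation}
Since $Nu_0=0$ near $x=0$, this gives $R(U_1)\in x^{\si_1}S^{l-2}$. Given
$R(U_j)\in x^{\si_j}S^{l-2j}$ with $j<k$, put
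\[
u_j:=-\chi\,\big(\ka*R(U_j)\big)\,,
\]
where $\ka=\ka_0$ if $\si_j<\al$ and $\ka=\ka_+$ if $\si_j>\al$. Then
$u_j\in x^{\si_j}S^{l-2j}$ and $Nu_j+R(U_j)=0$ near $x=0$. By~\eqref{key},
$R(U_{j+1})\in x^{\si_{j+1}}S^{l-2j-2}$. This proves existence.

Let $U_j'$ come from another system and set $\tau_j:=\min(\si_j,1,\al/2)$. We claim
that $U_j'-U_j\in x^{\tau_j}S^{l-2j}$, which is trivial for $j=1$. If it holds for
$j$, then $w:=U'_{j+1}-U_{j+1}$ lies in the same space. By~\eqref{layers}
and~\eqref{key}, $Nw\in x^{\tau_{j+1}}S^{l-2j-2}$, and so the same is true of
$w=\ka_0*Nw$. Since $\tau_k>0$, we conclude that $U'-U\in H^m$.

For the last two statements, note that the induction only requires
$Nu_j+R(U_j)\in x^{\si_j+2}S^{l-2j}$. If $x^{-\si_j}R(U_j)$ is smooth in $x$, we can
achieve this by cancelling its first two Taylor coefficients, using
$Nx^\si=(\si^2-\al^2)x^\si$. In case~(2) the factors $\si^2-\al^2$ do not vanish,
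and~\eqref{key} propagates the smoothness if $\Ga=0$ or $q+\nu-\al\in\ZZ$. On an end
where $q+\nu>m+2\al$ we run the procedure without $Q$, since
$Q(U_j,U_j)\in x^{q+\nu-2\al}S^{l-2j}$ is an error allowed by~\eqref{layers}. In
case~(1) we run it for $N+x^2B_0$. By parity only the first Taylor coefficient is
present, and the neglected term lies in $x^{\ga-\al}S^{l-2j}$.
\end{proof}

We will solve for the remainder before using all the layers, in order to keep
more derivatives. Set
\[
r:=\lfloor m/2\rfloor\,,\qquad J:=k-r\geq1\,,\qquad M:=l-2J=m+2r\,.
\]
Since $\si_{J+i}\geq\si_k-2(r-i)>2i+1$ for $0\leq i\leq r$, we have
\begin{equation}\label{counts}
R(U_J)\in xH^M\,,\qquad R(U)\in x^mH^m\,,\qquad
u_{J+i}\in x^{2i+1}H^{M-2i}\quad(0\leq i<r)\,.
\end{equation}
In particular, $U-U_J\in H^{m+2}\subset E^m$.

As in~\cite{EK}, the boundary condition is imposed on the remainder.

\begin{definition}\label{D.solution}
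A \emph{solution} of \eqref{NLW}--\eqref{BC} in $\cM_T$ is a function
$\phi=x^\nu u$ such that $u-U\in H^0$ and $Lu=Q(u,u)$ in the sense of
distributions. If $\Ga\neq0$ we also require, for all $Y$, that $Y(u-U)\in H^0$ and
that $x^{\al+1}Yu$ be bounded.
\end{definition}

By Proposition~\ref{P.layers}, this does not depend on the layers chosen. It
includes the classes in which~\cite{EK} proves uniqueness. Indeed, the identity
$\|(X+\al)v\|^2=\|Xv\|^2+\al^2\|v\|^2$ for test functions on an end shows that a
Dirichlet remainder $v$ of finite twisted energy has $Yv\in H^0$. In their nonlinear
class, $xYv$ is also bounded, by the Sobolev embedding on~$\Si$.

The solutions we construct have $u-U\in E^m$. Then $u-U$ is bounded in $x$ with
values in $H^m(\pd\cM_T)$, so $x^\al u\to f$ in that space as $x\to0$.

\section{Recovering the twisted derivatives}\label{S.twisted}

Since $\bD_x=x^{-1}(X+\al)$ and $\bD_x^*\bD_x=-x^{-2}N$, we have
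$\bD_x^{(i)}=\pm x^{-i}P_i(X)$, where
\begin{equation}\label{Pi}
P_0=1\,,\qquad P_1=X+\al\,,\qquad P_{i+2}(X)=P_i(X-2)\,(X^2-\al^2)\,.
\end{equation}
As $x\,dx=x^2dy$, a function $z$ supported in $\{x\leq a/2\}$ has
$\|x^\nu z\|_{m+1,T}<\infty$ provided that
\begin{equation}\label{tw}
P_i(X)z\in x^{i-1}W^{m+1-i}\,,\qquad 0\leq i\leq m+1\,.
\end{equation}
The cases $i=0,1$ hold for every $z\in E^m$. The others will come from the following
lemma, in which each step trades two derivatives for two powers of~$x$.

\begin{lemma}\label{L.decay}
Let $m\geq1$ and $\si\geq0$, and suppose that $e^{-\tau y}\pd_y^s\ka$ is a finite
measure for $s\leq2$ and $0\leq\tau\leq\si$. If $z\in E^m$ and $h\in x^mW^{m-1}$ are
supported in $\{x\leq a/2\}$ and $z=\ka*(h-x^2Bz)$, then
\[
X^sz\in x^{\min(i-1,\si)}W^{m+1-i}\,,\qquad 0\leq s\leq i\leq m+1\,.
\]
\end{lemma}

\begin{proof}
For $i=0,1$ this says that $z\in E^m$. If it holds for some $i\leq m-1$, then
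$X^s(h-x^2Bz)\in x^{\min(i+1,\si)}W^{m-1-i}$ for $s\leq i$. Convolving, and letting up
to two more derivatives fall on $\ka$, we get the claim for $i+2$.
\end{proof}

\begin{proposition}\label{P.twisted}
Suppose that $u-U_J\in E^M$ and $L(u-U)\in x^mH^m$. Then there is $w\in S^{m+1}$ such
that
\[
\|x^\nu(u-U-w)\|_{m+1,T}<\infty\,.
\]
If $g$ is even to order $\ga>m-\al$, one can take $w=0$.
\end{proposition}

\begin{proof}
We have $u-U\in E^m$, which gives the required bound away from $x=0$. It remains to
consider $z:=\chi(u-U)\in E^m$. If $m=0$, then~\eqref{tw} already holds. Otherwise
\begin{equation}\label{eqz}
Nz=h-x^2Bz\,,\qquad h:=\chi L(u-U)+[L,\chi](u-U)\in x^mW^{m-1}\,,
\end{equation}
and for $m=1$ this is the missing case of~\eqref{tw}. So let $m\geq2$, that is,
$r\geq1$.

\emph{General metrics.} Let $\ka$ be the fundamental solution $\ka_+(-y)$ multiplied by
a cutoff equal to~$1$ near $y=0$. Then $N\ka=\delta-\rho$ with $\rho\in C_c^\infty$.
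Both $\ka$ and $\rho$ have compact support in $\{y\leq0\}$, so convolution with them
preserves all weights and the support condition $x\leq a/2$. With
$Av:=-\ka*(x^2Bv)$, Equation~\eqref{eqz} gives
\[
z=\rho*z+Az+\ka*h\,.
\]
We remove the term $\rho*z$ by a finite Neumann series. Write $z=z_0+\dots+z_r$, with
$z_0:=\chi(u-U_J)$ and $z_i:=-\chi u_{J+i-1}$ for $i\geq1$, and define
\[
w_0:=\rho*z_0\,,\qquad w_i:=\rho*z_i+Aw_{i-1}\,,\qquad w:=w_0+\dots+w_r\,.
\]
By hypothesis and~\eqref{counts}, $z_0\in W^M$ and $z_i\in x^{2i-1}W^{M+1-2i}$ for
$0\leq i\leq r$. By induction on $i$, for every $s$ we get
\[
X^sw_0\in W^M\,,\qquad X^sw_i\in x^{2i-1}W^{M+1-2i}\quad(0\leq i\leq r)\,.
\]
As $M=m+2r$, all the $X^sw$ lie in $W^{m+1}$, so $w\in S^{m+1}\cap E^m$. Since
$w=\rho*z+Aw-Aw_r$, we have
\[
z-w=\ka*\big(h-x^2Bw_r-x^2B(z-w)\big)\,,
\]
where $x^2Bw_r\in x^{2r+1}W^{m-1}\subset x^mW^{m-1}$. Lemma~\ref{L.decay} with $\si=m$
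now shows that $z-w$ satisfies~\eqref{tw}.

\emph{Even metrics.} Choose $\si\in[0,\al)$ with $\ga+\si\geq m$. Since $z=\ka_0*Nz$,
Lemma~\ref{L.decay} applies to $z$ with this $\si$. We prove~\eqref{tw} for $z$ by
induction. Assume it for indices up to $i\leq m-1$. By~\eqref{Pi} and~\eqref{eqz},
\[
P_{i+2}(X)z=P_i(X-2)h-x^2P_i(X)Bz\,,
\]
so it suffices to show that $P_i(X)Bz\in x^{i-1}W^{m-1-i}$. By Lemma~\ref{L.structure}
and Taylor's formula, $B$ is an element of $x^{\ga-2}\cD^2$ plus a finite sum of
operators $b(t,\te)Z^Ix^{2d}$ with $|I|\leq2$ and $d$ a nonnegative integer. The first
part is controlled by Lemma~\ref{L.decay}, because $\ga-2+\min(i-1,\si)\geq i-1$. In
the other terms, $bZ^I$ commutes with $X$, and multiplication by $x^2$
preserves~\eqref{tw} for indices $j\leq i$. This is clear for $j\leq1$, and for
$j\geq2$ it follows from
\[
P_j(X)\,x^2=x^2\big((X+2)^2-\al^2\big)P_{j-2}(X)\,.\qedhere
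\]
\end{proof}

\section{The linear boundary value problem}\label{S.LW}

We can now prove the counterpart of~\cite[Theorem 7.2]{EK}. Part~(2) gives its
conclusion in the printed form.

\begin{theorem}\label{T.LW}
Let $\Ga=0$, $m\geq0$ and $k>\frac{m+1+\al}2$, and let $f\in H^{m+2k}(\pd\cM)$ vanish
for $t<0$. Then \eqref{NLW}--\eqref{BC} has a unique solution in $\cM$. It can be
written as
\begin{equation}\label{dec}
\phi=\sum_{j=0}^{k-1}x^{\nu-\al+2j}G_j+\psi_k\,,
\end{equation}
where the $G_j$ are supported in the ends and, for all $s$ and $T$,
\begin{align}
\sup_x\|(x\pd_x)^sG_j\|_{H^{m+1}(\pd\cM_T)}&\leq C_{s,T}\|f\|_{H^{m+2k}}\,,\label{boundG}\\
\|\psi_k\|_{m+1,T}&\leq C_T\|f\|_{H^{m+2k}}\,.\label{boundpsi}
\end{align}
If moreover $\al\notin\ZZ$ and $g$ is even to order $\ga$, then:
\begin{enumerate}
\item For $\ga>m-\al$, one can replace $H^{m+1}$ by $H^{m+2k-2j}$ in~\eqref{boundG}.
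\item For $\ga>\al+\max(m,1)$, one can take $G_j=\chi(x)f_j(t,\te)$ with
\[
\|f_j\|_{H^{m+2k-2j}(\pd\cM)}\leq C\|f\|_{H^{m+2k}(\pd\cM)}\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $u:=U_J-L^{-1}R(U_J)$. By~\eqref{counts} and Theorem~\ref{T.energy},
$u-U_J\in E^M$ and $x^\nu u$ is the unique solution in $\cM_T$. As $T$ is arbitrary, the
solution is global. Since $L(u-U)=-R(U)\in x^mH^m$, Proposition~\ref{P.twisted}
provides a function $w$, and we set
\[
G_0:=x^\al(u_0+w)\,,\qquad G_j:=x^{\al-2j}u_j\quad(j\geq1)\,,\qquad
\psi_k:=x^\nu(u-U-w)\,.
\]
If $\al$ is an integer, we add the layers with $j\geq\al$ to $u_0+w$ and take the
corresponding $G_j$ to be zero. The layers and $w$ are built by operations that are
local in time, so the decomposition does not depend on $T$. This proves
\eqref{dec}--\eqref{boundpsi}. In cases (1) and~(2) we can take $w=0$, and in case~(2)
we use the layers of Proposition~\ref{P.layers}(1).
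\end{proof}

\section{The nonlinear boundary value problem}\label{S.NLW}

The next result is the counterpart of~\cite[Theorem 8.1]{EK}. That theorem assumes
$f\in H^l$ with $l\geq m+2k+\nu$, and $q>\al+m-\nu+2+\eta$ for a certain $\eta\geq0$. Its
hypotheses therefore imply ours. The last assertion below is its conclusion in the
printed form.

\begin{theorem}\label{T.NLW}
Let $m>\frac n2$ and $k>\frac{m+1+\al}2$, and let $q>\al+m-\nu$ on each end. For every
$K>0$ there is $T_0>0$ with the following property. If $T\leq T_0$ and $f$ vanishes for
$t<0$ and satisfies $\|f\|_{H^{m+2k}(\pd\cM_T)}\leq K$, then \eqref{NLW}--\eqref{BC} has a
unique solution in $\cM_T$. The solution satisfies \eqref{dec}--\eqref{boundpsi} with
constants depending on $K$, and it vanishes for $t<t_0$ if $f$ does. One can take
$T_0\to\infty$ as $K\to0$.

If, in addition, $g$ is even to order $\ga>m-\al$ and the hypotheses of
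Proposition~\ref{P.layers}(2) hold, then~\eqref{boundG} holds with $\pd_x^s$ in place of
$(x\pd_x)^s$.
\end{theorem}

\begin{proof}
By~\eqref{Q} and the algebra property, for $j\geq m$ we have
\begin{equation}\label{product}
\|x^{-m}Q(u,v)\|_{H^j}\leq C\sum_Y\|x^{p-m}Yu\|_{H^j}\,\|v\|_{E^j}\,.
\end{equation}
The sum is at most $C\|u\|_{E^j}$. Since $p-m>\al$, it is also at most
$C\|f\|_{H^l}$ when $(u,j)$ is $(U_J,M)$ or $(U,m)$.

A function $u=U_J+v$ with $v\in E^M$ solves the equation if $v$ is a fixed point of
\[
\Phi(v):=L^{-1}\big(Q(2U_J+v,v)-R(U_J)\big)\,.
\]
By Theorem~\ref{T.energy}, \eqref{counts} and~\eqref{product}, in the norm of $E^M$,
\begin{align*}
\|\Phi(0)\|&\leq C_1\|f\|_{H^l}\,,\\
\|\Phi(v)-\Phi(v')\|&\leq C_2\sqrt T\,\big(\|f\|_{H^l}+\|v\|+\|v'\|\big)\,\|v-v'\|\,.
\end{align*}
Hence $\Phi$ is a contraction of the closed ball of radius $2C_1\|f\|_{H^l}$ whenever
\[
C_2(1+4C_1)\sqrt T\,K\leq\tfrac12\,.
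\]
The constants are uniform for bounded $T$ and $K$. So this holds for small $T$, and for
any given $T$ if $K$ is small.

The fixed point gives a solution in the sense of Definition~\ref{D.solution}, because
$Yv\in H^M$ and $x^\al YU_J$ are bounded. As $u-U\in E^m$, \eqref{counts}
and~\eqref{product} show that
\[
L(u-U)=Q(u+U,u-U)-R(U)\in x^mH^m\,.
\]
Proposition~\ref{P.twisted} now yields \eqref{dec}--\eqref{boundpsi}, with $G_j$ and
$\psi_k$ defined as in Theorem~\ref{T.LW}. For the last assertion of the theorem, take
$w=0$ and the layers of Proposition~\ref{P.layers}(2).

Finally, let $x^\nu u'$ be another solution and put $z:=u-u'$. Then $Yz\in H^0$ and,
since $p-\al>2$,
\[
|Lz|=|Q(u+u',z)|\leq Cx^{p-\al-1}\sum_Y|Yz|\leq Cx\sum_Y|Yz|\,.
\]
Theorem~\ref{T.energy} with $j=0$, applied on shorter time intervals, gives
\[
\sum_Y\|Yz(\tau)\|_{L^2(\Si)}^2\leq C\int_0^\tau\sum_Y\|Yz(t)\|_{L^2(\Si)}^2\,dt
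\]
for almost every $\tau$, so $z=0$. If $f$ vanishes for $t<t_0$, then zero is a solution
in $\cM_{t_0}$, and uniqueness shows that $\phi$ vanishes there.
\end{proof}

\section{Why the radial smoothness must be qualified}\label{S.example}

We conclude by showing that $x\pd_x$ cannot in general be replaced by $\pd_x$
in~\eqref{boundG}. Take $n=4$, $\al=\frac14$, $m=4$ and $\Ga=0$, and let $\cM$ have a
single end, on which
\[
x^2g=-(1+x^2)\,dt^2+(1+x^2)^{-1}dx^2+e^{x^3}g_{\Sph^2}\,.
\]
These choices satisfy the hypotheses of~\cite{EK}. The conclusions printed in their
Theorems 7.2 and~8.1 both imply a decomposition of the following kind, so both fail for
every nonzero datum.

\begin{proposition}\label{P.example}
Let $\phi$ solve $\square_g\phi=\mu\phi$ in $\cM_T$ and vanish for $t<0$. Suppose that
$\phi=x^{\nu-\al}G+\psi$, where $\|\psi\|_{5,T}<\infty$ and $G$ is supported in the end and
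smooth in $x$ up to $x=0$ with values in $H^5(\pd\cM_T)$. Then $\phi=0$.
\end{proposition}

\begin{proof}
For this metric,
\[
L\in N+x^2B_0+3x^3(X+\nu)+x^5\cD^2\,,
\]
with $B_0$ even. The function $z:=\chi x^{-\nu}\psi$ satisfies $P_5(X)z\in x^4H^0$. The
roots $\beta=\pm\al$, $2\pm\al$, $4-\al$ of $P_5$ are simple and less than~$4$. Solve this
ordinary differential equation by convolution with the kernels
$1_{\{y>0\}}e^{\beta y}$, and expand $G$ by Taylor's formula. Near $x=0$ this gives
\[
u:=x^{-\nu}\phi=\sum_{i=0}^4a_ix^{i-\al}+b_0x^\al+b_1x^{\al+2}+u'\,,
\]
with $a_i,b_i\in L^2(\pd\cM_T)$ and $X^su'\in x^4H^0$ for $s\leq2$. Insert this in $Lu=0$
and pair with a test function of $(t,\te)$. The coefficient of each power of $x$ below
the fourth must vanish, and that of $x^{\al+3}$ is $3(\al+\nu)b_0$. Thus $b_0=0$.

It follows that $v:=x^\al u$ has $\pd_xv$ bounded in $L^2(\pd\cM_T)$ as $x\to0$. The same
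is true of $\pd_tv$, because
$\pd_y\pd_t(x^\al z)=x^\al(X+\al)\pd_tz\in x^\al H^0$ is integrable in~$y$. Since
$Lx^{-\al}=\cO(x^{2-\al})$, the function $v$ satisfies
\[
\Div_g\big(x^{2\nu-2\al}\nabla v\big)=\cO(x^2)\,x^{2\nu-2\al}v\,.
\]
Multiply by $\pd_tv$ and integrate over the complement of $\{x\leq\ep\}$. The resulting
energy $e_\ep$ has density comparable to $(|\pd v|^2+v^2)\,x^{1-2\al}dx\,d\te$ on the end.
The flux through $\{x=\ep\}$ is at most $C\ep^{1-2\al}=C\ep^{1/2}$. Gronwall's inequality
gives $e_\ep\leq C\ep^{1/2}$, and letting $\ep\to0$ we find $v=0$.
\end{proof}

This metric is even to order~$3$, so the last assertion of Theorem~\ref{T.NLW} applies
when $m=3$. In this example the condition $\ga>m-\al$ is therefore sharp.

\end{document}
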